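\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\und}{\underline{\mathrm{vol}}}
\newcommand{\ove}{\overline{\mathrm{vol}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Sub}{\mathrm{Sub}}

\begin{document}

\title[The space of solutions of Monge-Amp\`ere equations]{The space of solutions of Monge-Amp\`ere equations on compact Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32U05, 32U15, 32W20}

\begin{abstract}
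We describe all solutions with prescribed singularities of the equation $(\theta+dd^cu)^n=c\mu$ on a compact Hermitian manifold, where $\theta$ is a big form, not necessarily closed, and $\mu$ is any non-pluripolar measure. If the singularity type has positive lower volume, the normalized solutions form a closed ball of finite dimension, and we give a sharp bound for this dimension. The bounded mass property is not needed. The solution is unique when the upper volume is less than twice the lower volume, when $\mu$ has a lower semicontinuous density with connected positivity set, and for an open dense set of measures.
\end{abstract}

\maketitle

\section{Introduction}

On a compact K\"ahler manifold, a solution of the complex Monge-Amp\`ere equation is determined by its right-hand side up to an additive constant. For the smooth solutions of Yau \cite{Yau78} this goes back to Calabi. For the solutions that Guedj-Zeriahi \cite{GZ07} attached to arbitrary non-pluripolar measures, it is a theorem of Dinew \cite{Din09b}. Existence and uniqueness were extended to big classes in \cite{BEGZ10} and to prescribed singularities in \cite{DDNL18,DDNL21a}.

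Let $(X,\omega)$ be a connected compact Hermitian manifold of dimension $n$. Here the existence theory was developed in \cite{TW10,KN15,GL23,BGL25,ALS25,Li26}, among other works. Throughout, $\theta$ is a smooth real $(1,1)$-form which is big: some $\theta$-psh function $\rho_0$ with analytic singularities satisfies $\theta+dd^c\rho_0\ge\delta_0\omega$ with $\delta_0>0$. We write $\theta_u=\theta+dd^cu$, and $\theta_u^n$ is the non-pluripolar product. We write $u\preceq v$ if $u\le v+C$ for some constant $C$, and $u\simeq v$ if $u\preceq v\preceq u$.

We fix a $\theta$-psh function $\phi$ with $\phi=P_\theta[\phi]$. This means that $\phi\le 0$ and that every $\theta$-psh function $u\le0$ with $u\preceq\phi$ satisfies $u\le\phi$. Its lower and upper volumes \cite{GL22,BGL25} are
\[
\und(\theta,\phi)=\inf_{u\simeq\phi}\int_X\theta_u^n,\qquad
\ove(\theta,\phi)=\sup_{u\simeq\phi}\int_X\theta_u^n .
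\]
Solutions are sought in the relative full mass class $\E=\E(X,\theta,\phi)$, see Definition \ref{def:E}.

Li \cite[Theorem 1.1]{Li26} assumes the bounded mass property $\ove(\omega,0)<+\infty$, the positive volume property $\und(\omega,0)>0$, and $\und(\theta,\phi)>0$. For every non-pluripolar measure $\mu$ he proves that $\theta_u^n=e^{\lambda u}\mu$ has a unique solution in $\E$ when $\lambda>0$, and that
\begin{equation}\label{MA}
\theta_u^n=c\mu,\qquad u\in\E,
\end{equation}
is solvable for a unique constant $c>0$. Semipositive forms were treated by Alehyane-Lu-Salouf \cite{ALS25}. Both papers leave open the uniqueness of $u$ in \eqref{MA}. Our main result describes all the solutions. It does not use the bounded mass property, which can fail by Xia-Zhang \cite{XZ26}.

\begin{theorem}[Theorems \ref{thm:exist} and \ref{thm:structure}]\label{main}
Let $\mu\ne0$ be a positive Radon measure vanishing on pluripolar sets. Assume one of the following conditions:
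\begin{itemize}
\item[(A)] $\und(\theta,\phi)>0$;
\item[(B)] $\mu=f\omega^n$ with $f\in L^p$, $p>1$, and $\theta_\rho\ge\delta\omega$ for some $\theta$-psh $\rho\preceq\phi$ and some $\delta>0$.
\end{itemize}
Then the following hold.

\noindent{\rm(i)} For $\lambda>0$ the equation $\theta_u^n=e^{\lambda u}\mu$ has a unique solution in $\E$. There is a unique $c>0$ for which the set $\Sol$ of solutions of \eqref{MA} is non-empty.

\noindent{\rm(ii)} There are an integer $N=N(\mu)\ge1$ and disjoint Borel sets $A_1,\dots,A_N$ of positive $\mu$-measure such that the difference of any two solutions is constant $\mu$-a.e.\ on each $A_i$. Fix $u_0\in\Sol$ and let $\ell_i(u)$ be the value of $u-u_0$ on $A_i$. Then $\ell=(\ell_1,\dots,\ell_N)$ is a bijection from $\Sol$ onto a closed convex subset of $\R^N$ with non-empty interior, and
\[
\sup_X\,(v-u)=\max_{1\le i\le N}\bigl(\ell_i(v)-\ell_i(u)\bigr),\qquad u,v\in\Sol .
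\]
In particular all solutions have the same singularity type. With the distance $\sup_X|u-v|$, the set $\Sol_0=\{u\in\Sol:\sup_Xu=0\}$ is homeomorphic to the closed unit ball of $\R^{N-1}$.

\noindent{\rm(iii)} Under {\rm(A)} we have
\begin{equation}\label{bound}
N\,\und(\theta,\phi)\le c\,\mu(X)\le\ove(\theta,\phi).
\end{equation}
\end{theorem}

The main point is (ii) and (iii). We include a short proof of (i) because the proof of (ii) uses it. For $\theta=\omega$ and $\phi=0$, case (B) covers all $L^p$ densities on every compact Hermitian manifold. A bounded solution then exists by \cite{KN15}, so $\Sol$ is the set of bounded solutions.

The solution is unique up to a constant exactly when $N=1$. Hence \eqref{bound} gives the following criterion.

\begin{corollary}\label{cor:two}
If $\ove(\theta,\phi)<2\,\und(\theta,\phi)$, then for every $\mu$ as above the solution of \eqref{MA} is unique up to an additive constant.
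\end{corollary}

If $X$ is K\"ahler and $\theta$ is closed, the two volumes agree \cite{WN19}, and we get a new proof of the uniqueness theorems recalled above. By the monotonicity of volumes \cite[Proposition 3.7]{BGL25}, the corollary also applies, with $\phi=0$, to every form $\theta$ such that $\omega_0\le\theta\le a\omega_0$ with $\omega_0$ K\"ahler and $a^n<2$.

The first inequality in \eqref{bound} is optimal, and balls of every dimension occur, even under the hypotheses of \cite{Li26}.

\begin{theorem}[Section \ref{sec:sharp}]\label{thm:sharp}
For all $n\ge3$ and $N\ge1$ there are a Hermitian metric $\theta$ on $\mathbb P^n$ and a measure $\mu$ with smooth density $f\ge0$ such that, for $\phi=0$,
\[
c=1,\qquad \und(\theta,0)=1,\qquad \mu(X)=N(\mu)=N,
\]
and $\{f>0\}$ has $N$ connected components.
\end{theorem}

There is also a topological bound for $N$, which is optimal by the same examples.

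\begin{theorem}[Theorem \ref{thm:components}]\label{thm:top}
Assume {\rm(A)} or {\rm(B)}, and let $\mu=f\omega^n$ with $f\in L^1$. Suppose that $f$ vanishes outside an open set $U$ and is locally bounded away from zero in $U$. Then $N(\mu)$ is at most the number of connected components of $U$. In particular, the solution is unique up to a constant if $f$ is lower semicontinuous and $\{f>0\}$ is connected.
\end{theorem}

The closest earlier result is due to Ko\l odziej-Nguyen \cite{KN19}. They proved uniqueness for $\theta=\omega$, $\phi=0$ and $f\in L^p$ with $f\ge c_0>0$ on $X$, and asked whether the lower bound can be weakened. See \cite{KN21,LPT21,GL23} for further results on bounded solutions with strictly positive density. Finally, uniqueness is the generic behaviour.

\begin{theorem}[Section \ref{sec:generic}]\label{thm:generic}
Assume {\rm(A)}. In the space of non-zero positive Radon measures vanishing on pluripolar sets, with the total variation distance, the set $\{\mu:N(\mu)=1\}$ contains a dense open subset.
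\end{theorem}

The proofs use the envelopes $P_\theta(bu-(b-1)v)$ of \cite{DDNL21b}, which play a central role in \cite{GL23,ALS25,Li26}. If $u$ is a supersolution and $v$ a subsolution, these envelopes are supersolutions for every $b\geq 1$. Letting $b\to+\infty$, we find that $u-v$ attains its infimum on a set which carries the whole Monge-Amp\`ere measure of some element of $\E$. The mass of such a set is bounded below, so only finitely many of them can be disjoint. The resulting picture is an analogue of the description by Akian-Gaubert \cite{AG03} of the eigenvectors of a convex monotone homogeneous map of $\R^d$ through its critical classes, and was suggested by it.

We do not know whether the constant $2$ in Corollary \ref{cor:two} is optimal. Conditions (A) and (B) enter only through Definition \ref{def:nc}, and we make no claim for measures which do not satisfy it.

\medskip
\noindent\textbf{Organization.} Section \ref{sec:prelim} collects known facts. Section \ref{sec:full} proves domination and compactness in $\E$ without upper bounds on volumes. Solutions are constructed in Section \ref{sec:exist} and classified in Section \ref{sec:space}. Theorems \ref{thm:sharp}, \ref{thm:top} and \ref{thm:generic} are proved in Section \ref{sec:unique}.

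\section{Preliminary}\label{sec:prelim}

\subsection{Non-pluripolar products and envelopes}
Let $u$ be $\theta$-psh. On a coordinate ball choose a smooth $g$ with $\theta_g>0$. There $\theta_u^n$ is the increasing limit of $\one_{\{u>g-s\}}\theta^n_{\max(u,g-s)}$ as $s\to+\infty$. It is a $\sigma$-finite measure which is \emph{non-pluripolar}, i.e.\ vanishes on pluripolar sets. Its total mass may be infinite. Differences of quasi-psh functions, and relations involving them, are understood outside a pluripolar set. An inequality between two quasi-psh functions holds everywhere if it holds Lebesgue-a.e.

If $h$ is a Borel function which is finite outside a pluripolar set, $P(h)=P_\theta(h)$ denotes the largest $\theta$-psh function lying below $h$ outside a pluripolar set. We put $P(h)\equiv-\infty$ if there is none. We use the following facts, none of which needs a bound on total masses.

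\smallskip
\noindent(P1) \emph{Locality and maximum principle} (\cite{BT87}, \cite[Proposition 2.11]{BGL25}). For $\theta$-psh $u,v$, we have $\theta^n_{\max(u,v)}=\theta_u^n$ on $\{u>v\}$. If $u\le v$, then $\theta_u^n\le\theta_v^n$ on $\{u=v\}$. Hence in general
$\theta^n_{\max(u,v)}\ge\one_{\{u\ge v\}}\theta_u^n+\one_{\{u<v\}}\theta_v^n$.

\smallskip
\noindent(P2) \emph{Contact set} (\cite[Theorem 2.9]{BGL25}). If $h$ is quasi-continuous and $P(h)\not\equiv-\infty$, then $\theta^n_{P(h)}$ is carried by $\{P(h)=h\}$.

\smallskip
\noindent(P3) \emph{Convergence} (\cite{BT82}, \cite[Theorem 4.26]{GZ17} and locality). Let $\chi,u_j,u$ be $\theta$-psh with $\chi\le u_j\le C$. Assume that $u_j\to u$ in capacity, for instance monotonically. Then $\int q\,\theta_{u_j}^n\to\int q\,\theta_u^n$ for every bounded quasi-continuous $q$ which vanishes on some set $\{\chi\le-s\}$.

This has the following consequence. Let $O=\{w_1<w_2\}$ with $w_1,w_2$ quasi-psh, for instance $O=X$. Let $\nu_j,\nu$ be non-pluripolar measures with $\nu_j\to\nu$ in total variation on each set $\{\chi>-s\}$. If $\theta_{u_j}^n\le\nu_j$ on $O$, then $\theta_u^n\le\nu$ on $O$, and likewise with $\ge$. To see this, take $q=q_0\min(1,(\chi+s)_+)\min(1,(w_2-w_1)_+)$ with $q_0\ge0$ continuous.

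\smallskip
\noindent(P4) \emph{Mixed inequality} (\cite{Din09a}). Let $\sigma$ be a non-pluripolar measure on a ball, let $\theta_1,\dots,\theta_n$ be smooth forms, and let $u_i$ be bounded $\theta_i$-psh functions with $(\theta_i+dd^cu_i)^n\ge F_i^n\sigma$, $F_i\geq0$. Then $\bigwedge_i(\theta_i+dd^cu_i)\ge F_1\cdots F_n\,\sigma$.

Dinew proves this for closed forms. In general, on small balls there are constant forms $\theta_i'$ with $\theta_i\le\theta_i'\le\theta_i+\varepsilon\omega$. His theorem gives the inequality with $\theta_i+\varepsilon\omega$ on the left, and we let $\varepsilon\to0$. By locality, for all $\theta$-psh $u,v$ and $0\le t\le1$,
\begin{equation}\label{concave}
\theta_u^n\ge F^n\sigma,\quad\theta_v^n\ge G^n\sigma\quad\Longrightarrow\quad
\theta^n_{tu+(1-t)v}\ge\bigl(tF+(1-t)G\bigr)^n\sigma .
\end{equation}

\subsection{Non-pluripolar measures}
Let $\nu$ be a finite non-pluripolar measure.

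\smallskip
\noindent(P5) If $\theta$-psh functions $u_j$ converge in $L^1$ to a $\theta$-psh function $u$, on $X$ or on a ball, then a subsequence converges to $u$ $\nu$-a.e. This follows by truncation from \cite[Lemma 11.5]{GZ17}; see also \cite[Lemma 2.6]{ALS25} and \cite[Lemma 2.1]{KN23a}.

\smallskip
\noindent(P6) There is a bounded $\omega$-psh function $w$ with $\nu\ll\omega_w^n$. Indeed, on a ball, $\nu\ll(dd^cw')^n$ for some bounded psh $w'$ by \cite[Theorem 5.11]{Ceg04}. A small multiple of $w'$ extends from any smaller ball to a bounded $\omega$-psh function on $X$, and we average finitely many such extensions.

\begin{lemma}\label{lem:upper}
Fix $\nu$ as above and $\varepsilon,\Lambda>0$. There are constants $s,C$ with the following properties for all $\theta$-psh $u$ with $\sup_Xu=0$.

\noindent{\rm(i)} $\nu(u\le-s)<\varepsilon$.

\noindent{\rm(ii)} If $\theta_u^n\ge c\,e^{\lambda u}\nu'$ with $0\le\lambda\le\Lambda$, $0\le\nu'\le\nu$ and $\nu'(X)\ge2\varepsilon$, then $c\le C$.
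\end{lemma}

\begin{proof}
Part (i) follows from (P5) and the $L^1$-compactness of normalized $\theta$-psh functions. In (ii) we get $c\,e^{-\Lambda s}\varepsilon\le\int_{\{u>-s\}}\theta_u^n$. The right-hand side is uniformly bounded by locality and the Chern-Levine-Nirenberg inequality.
\end{proof}

We also need local balayage for the equation with an exponential factor. The corresponding Dirichlet problem is solved in \cite{KN23b}; we derive what we need from \cite{KN23a}.

\begin{lemma}\label{lem:lift}
Let $B$ be a coordinate ball and $\lambda>0$. Assume that near $\overline B$ we have $\nu\le(dd^cw)^n$ with $w$ bounded and psh, and $\theta_u^n\ge e^{\lambda u}\nu$ with $u$ bounded and $\theta$-psh. Then there is a bounded $\theta$-psh function $v\ge u$ on $B$ with $\theta_v^n=e^{\lambda v}\nu$ and $\limsup_{z\to\zeta}v(z)\le u(\zeta)$ for $\zeta\in\partial B$.
\end{lemma}

\begin{proof}
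After adding $dd^c$ of a smooth function to $\theta$, the following two results apply. If a measure is dominated by $(dd^cw')^n$ with $w'$ bounded, psh and tending to $0$ at $\partial B$, then it equals $\theta_v^n$ for a unique bounded $\theta$-psh $v$ with given continuous boundary values \cite[Theorem 3.1]{KN23a}. If $v,v'$ are bounded and $\theta$-psh, $\theta_v^n\le\theta_{v'}^n$ and $\liminf(v-v')\ge0$ at $\partial B$, then $v\ge v'$ \cite[Corollary 1.5]{KN23a}.

Take balls $B_k\Subset B$ increasing to $B$ and continuous functions $\tau_k\searrow u$ on $\partial B$. The first result applies to all bounded multiples of $\nu_k=\one_{B_k}\nu$. Fix $k$. Let $T(v)$ be the solution for the measure $e^{\lambda v}\nu_k$ and $v^+$ the solution for the zero measure, both with boundary values $\tau_k$. Then $T$ preserves the convex $L^1$-compact set of $\theta$-psh $v$ with $T(v^+)\le v\le v^+$.

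The map $T$ is continuous on this set. Indeed, let $v_i\to v$ in $L^1$. By (P5) we may assume convergence $\nu_k$-a.e. The solutions for $\sup_{l\ge i}e^{\lambda v_l}\nu_k$ and for $\inf_{l\ge i}e^{\lambda v_l}\nu_k$ enclose $T(v_i)$ and are monotone in $i$. By uniqueness both tend to $T(v)$.

Schauder's theorem gives a fixed point $v^k$. If $v'$ is $u$ or $v^{k+1}$, then $\theta_{v^k}^n\le\theta^n_{\max(v^k,v')}$ by (P1), so $v^k\ge v'$. The decreasing limit of the $v^k$ has the required properties.
\end{proof}

\section{The Relative Full Mass Class}\label{sec:full}

We use the definition of \cite{ALS25}, which does not refer to masses.

\begin{definition}\label{def:E}
The class $\E=\E(X,\theta,\phi)$ consists of the $\theta$-psh functions $u\preceq\phi$ such that $P(bu-(b-1)\phi)\not\equiv-\infty$ for all $b\ge1$.
\end{definition}

Under the hypotheses of \cite{Li26} this is the class used there, by \cite[Lemma 3.1, Propositions 2.4 and 2.5]{Li26}. If $u\in\E$ and $v$ is $\theta$-psh with $u\preceq v\preceq\phi$, then $v\in\E$. Every $u\in\E$ satisfies $u\le\phi+\sup_Xu$.

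\begin{lemma}\label{lem:lattice}
If $u,v\in\E$ and $t\in\R$, then $P(\min(u,v))$ and $P(tu+(1-t)v)$ belong to $\E$.
\end{lemma}

\begin{proof}
Call $g$ \emph{small} if for each $b>0$ some $\theta$-psh function $w_b$ satisfies $w_b\le\phi-b|g|$. Averaging such functions shows that sums of small functions are small. For $u\in\E$ the function $u-\phi$ is small, since $|u-\phi|\le\phi-u+C$. So it suffices to show that $\psi=P(\phi+g)$ lies in $\E$ when $g$ is small.

For $b\ge1$ we have $b^{-1}w_b+(1-b^{-1})\phi\le\phi-|g|$, so this function lies below $\psi$. It remains to see that $\psi\preceq\phi$. We have $(1-b^{-1})\psi+b^{-1}w_b\le\phi$. Since $\phi=P_\theta[\phi]$, it follows that
\[
(1-b^{-1})(\psi-\sup_X\psi)+b^{-1}(w_b-\sup_Xw_b)\le\phi .
\]
The second term tends to $0$ in $L^1$ as $b\to+\infty$. Hence $\psi\le\phi+\sup_X\psi$.
\end{proof}

The next lemma sharpens \cite[Proposition 2.4]{ALS25}. The new point is (ii), where no power of $b$ is lost.

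\begin{lemma}\label{lem:env}
Let $u,v\in\E$ and $b\ge1$. Put $\psi=P(bu-(b-1)v)$ and $D=\{\psi=bu-(b-1)v\}$.

\noindent{\rm(i)} We have $\theta_\psi^n\le b^n\one_D\theta_u^n$.

\noindent{\rm(ii)} If $\theta_u^n\le\theta_v^n$, then $\theta_\psi^n\le\one_D\theta_u^n$.

\noindent{\rm(iii)} The measure $\theta_\psi^n$ vanishes on any Borel set on which $\theta_u^n\le(1-b^{-1})^n\theta_v^n$.
\end{lemma}

\begin{proof}
Let $F_u^n,F_v^n,F_\psi^n$ be the densities of the three measures with respect to their sum. By (P2), $F_\psi=0$ outside $D$. We have $b^{-1}\psi+(1-b^{-1})v\le u$, with equality on $D$. By (P1) and \eqref{concave}, $F_\psi\le bF_u-(b-1)F_v$ a.e.\ on $D$. The three statements follow.
\end{proof}

\begin{definition}\label{def:nc}
For a finite non-pluripolar measure $\nu$, set
\[
m(\nu)=\inf\Bigl\{\int_X\theta_\psi^n:\ \psi\in\E,\ \theta_\psi^n\le\nu\Bigr\},\qquad\inf\emptyset=+\infty.
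\]
We say that $\nu$ is \emph{non-collapsing} if $m(C\nu)>0$ for every $C>0$.
\end{definition}

A measure dominated by a multiple of a non-collapsing measure is non-collapsing.

\begin{proposition}\label{prop:nc}
Every $\psi\in\E$ satisfies $\int_X\theta_\psi^n\ge\und(\theta,\phi)$. Under {\rm(A)} or {\rm(B)}, the measure $\mu$ is non-collapsing.
\end{proposition}

\begin{proof}
Let $\psi\in\E$ and $b>1$. Put $w=P\bigl(\frac{b\psi-\phi}{b-1}\bigr)$ and $\chi=P(b\psi-(b-1)w)$. Both lie in $\E$, and $\chi\ge\phi$. Hence $\chi\simeq\phi$, and $\theta_\chi^n\le b^n\theta_\psi^n$ by Lemma \ref{lem:env}. Letting $b\to1$ proves the first statement and settles case (A).

Assume (B) and $\theta_\psi^n\le C\mu$, and take $b=2$. We argue as in \cite[Proposition 2.10]{ALS25}. Since $\rho\preceq\chi$, the function $\xi=P_{\delta\omega}(\chi-\rho)$ is bounded. Moreover $\xi+\rho$ is $\theta$-psh and lies below $\chi$. By (P2) and (P1),
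\[
(\delta\omega+dd^c\xi)^n\le\one_{\{\xi+\rho=\chi\}}\theta^n_{\xi+\rho}\le\theta_\chi^n\le2^n\theta_\psi^n\le2^nCf\omega^n .
\]
We now use \cite[Lemma 2.1 and Proposition 2.4]{KN19} together with the existence theorem of \cite{KN15}. They give, for each $R>0$, a constant $V>0$ such that $\int_Xg\,\omega^n\ge V$ whenever $\|g\|_{L^p}\le R$ and $g\,\omega^n$ is the Monge-Amp\`ere measure of a bounded $\omega$-psh function. Applied to $\xi/\delta$, this bounds $\int_X\theta_\psi^n$ from below independently of $\psi$.
\end{proof}

The proof of the domination principle follows \cite[Proposition 3.2]{Li26}.

\begin{proposition}\label{prop:dom}
Let $u,v\in\E$ with $\theta_u^n$ finite and non-collapsing. If $\theta_u^n\le\kappa\,\theta_v^n$ on $\{u<v\}$ for some $0\le\kappa<1$, then $u\ge v$.
\end{proposition}

\begin{proof}
By locality we may replace $v$ by $\max(u,v)$. Then $\psi_b=P(bu-(b-1)v)$ decreases in $b$ and lies below $u$. For large $b$, Lemma \ref{lem:env} shows that $\theta^n_{\psi_b}$ is carried by $\{\psi_b=u=v\}$. By (P1),
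\[
\theta_{\psi_b}^n\le\one_{\{u\le\sup_X\psi_b\}}\theta_u^n .
\]
If $u\ne v$, then $\sup_X\psi_b\to-\infty$, so the mass of $\theta^n_{\psi_b}$ tends to $0$. This contradicts $m(\theta_u^n)>0$.
\end{proof}

Applying this to $v+C$ for constants $C$ gives the following.

\begin{corollary}\label{cor:comp}
Let $u,v\in\E$ with $\theta_u^n$ finite and non-collapsing.

\noindent{\rm(i)} If $\theta_u^n\le\kappa\,\theta_v^n$ on $X$, then $\kappa\ge1$.

\noindent{\rm(ii)} If $e^{-\lambda u}\theta_u^n\le e^{-\lambda v}\theta_v^n$ with $\lambda>0$, then $u\ge v$.
\end{corollary}

We end this section with a version of \cite[Theorem D]{ALS25} and \cite[Theorem 4.2]{Li26}.

\begin{proposition}\label{prop:compact}
Let $\nu$ be non-collapsing, and let $\psi_j\in\E$ satisfy $\sup_X\psi_j=0$ and $\theta_{\psi_j}^n\le\nu$. Then a subsequence converges in $L^1$ and $(\nu+\omega^n)$-a.e.\ to some $\psi\in\E$, and $\theta_{\psi_j}^n(E)\to\theta_\psi^n(E)$ for every Borel set $E$.
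\end{proposition}

\begin{proof}
By (P5) we may assume that $\psi_j$ converges in $L^1$ and $(\nu+\omega^n)$-a.e.\ to a $\theta$-psh function $\psi\le\phi$. Then $h_k=\inf_{j\ge k}\psi_j$ is finite and increases to $\psi$, $\nu$-a.e. Put $\chi_{k,l}=P(\min_{k\le j\le l}\psi_j)\in\E$. By (P1) and (P2),
\begin{equation}\label{eq:roof}
\theta^n_{\chi_{k,l}}\le\one_{\{\chi_{k,l}\ge h_k\}}\nu .
\end{equation}
Fix $k$ and $b\ge1$, and let $\xi_l=P(b\chi_{k,l}-(b-1)\phi)\in\E$. On the contact set we have $b\chi_{k,l}\le\xi_l$, because $\phi\le0$. So Lemma \ref{lem:env}(i) gives
\[
\theta^n_{\xi_l}\le b^n\one_{\{bh_k\le\sup_X\xi_l\}}\nu .
\]
As $m(b^n\nu)>0$, the decreasing sequence $\xi_l$ does not tend to $-\infty$ identically. Since $b$ is arbitrary, $\chi_k=\lim_l\chi_{k,l}$ belongs to $\E$.

The $\chi_k$ increase a.e.\ to a $\theta$-psh function $\chi\le\psi$, and thus $\chi,\psi\in\E$. Letting $l\to+\infty$ in \eqref{eq:roof}, (P3) gives $\theta^n_{\chi_k}\le\one_{\{\chi\ge h_k\}}\nu$. Letting $k\to+\infty$ gives $\theta_\chi^n\le\one_{\{\chi\ge\psi\}}\nu$. Hence $\chi=\psi$ by Proposition \ref{prop:dom}.

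Now $\chi_j\le\psi_j\le(\sup_{i\ge j}\psi_i)^*$ shows that $\psi_j\to\psi$ in capacity. We apply (P3) with the minorant $\chi_1$. All the measures are dominated by $\nu$ and $\nu(\chi_1\le-s)\to0$, so $\theta^n_{\psi_j}\to\theta_\psi^n$ weakly. Convergence on Borel sets follows because continuous functions are dense in $L^1(\nu)$.
\end{proof}

\section{Existence of Solutions}\label{sec:exist}

\begin{theorem}\label{thm:exist}
Let $\mu\ne0$ be non-collapsing. For $\lambda>0$ there is a unique $u\in\E$ with $\theta_u^n=e^{\lambda u}\mu$. There is a unique $c=c(\mu)>0$ for which \eqref{MA} is solvable.
\end{theorem}

\begin{proof}
Both uniqueness statements follow from Corollary \ref{cor:comp}. Fix $\lambda>0$. By Lemma \ref{lem:upper}(ii) there is $t>0$ such that
\begin{equation}\label{eq:t}
\sup_Xv<t\quad\text{for every $\theta$-psh $v$ with }\theta_v^n\ge e^{\lambda v}\mu .
\end{equation}

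\textbf{Step 1.} We solve an obstacle problem. By (P6) write $\mu=g\,\omega_w^n$. Put $\mu_j=\one_{L_j}\min(g,j)\,\omega_w^n$, where the compact sets $L_j$ increase to $\Omega=\{\rho_0>-\infty\}$. Choose continuous functions $h_j\searrow\phi+t$. Let $\mathcal F_j$ be the family of $\theta$-psh $v\le h_j$ with $\theta_v^n\ge e^{\lambda v}\mu_j$.

For $C'\gg C\gg1$, this family contains $\max(\phi-C',\rho_0+\delta_0w-C)$. Indeed, on $L_j$ the second function is the larger one, and its measure is at least $\delta_0^n\omega_w^n$. By (P1), (P3) and Choquet's lemma, $\mathcal F_j$ has a largest element $u_j$. It is locally bounded on $\Omega$, satisfies $\phi\preceq u_j$, and decreases with $j$. We claim that
\begin{equation}\label{eq:free}
\theta_{u_j}^n=e^{\lambda u_j}\mu_j\quad\text{on }\{u_j<h_j\}.
\end{equation}
Around a point of $\Omega\cap\{u_j<h_j\}$ take a ball $B$ of small radius $r$ with $\mu_j(\partial B)=0$. Replace $u_j$ on $B$ by the function $v$ of Lemma \ref{lem:lift}. By the maximum principle, $v\le\sup_{\partial B}u_j+O(r^2)<h_j$ on $B$. So the new function lies in $\mathcal F_j$, and it must equal $u_j$. This proves \eqref{eq:free}.

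\textbf{Step 2.} We show that $u=\lim u_j$ lies in $\E$. Fix $b\ge1$ and let
\[
\psi_j=P\bigl(\min(bu_j-(b-1)\phi,\ \phi)\bigr)\simeq\phi,\qquad s_j=\sup_X\psi_j .
\]
Since $\phi=P(\min(\phi+1,0))$, the measure $\theta_\phi^n$ is carried by $\{\phi=0\}$. Suppose that $s_j<0$. Then $\theta^n_{\psi_j}$ vanishes on $\{\psi_j=\phi\}$ by (P1). So it is carried by the set where $\psi_j=bu_j-(b-1)\phi<\phi$. On this set $u_j<h_j$ and $u_j\le s_j/b$, and $\theta^n_{\psi_j}\le b^n\theta^n_{u_j}$ by (P1). Thus \eqref{eq:free} gives
\[
\theta_{\psi_j}^n\le b^ne^{\lambda s_j/b}\mu .
\]
As $m(b^n\mu)>0$, the $s_j$ are bounded below. The decreasing limit $\psi$ of the $\psi_j$ is therefore $\theta$-psh, and $b^{-1}\psi+(1-b^{-1})\phi\le u\le\phi+t$. Hence $u\in\E$.

\textbf{Step 3.} By (P3), $\theta_u^n\ge e^{\lambda u}\mu$. By \eqref{eq:t}, $u\le\phi+\sup_Xu<\phi+t$ wherever $\phi$ is finite. So the sets $\{u_k<\phi+t\}$ cover $X$ up to a pluripolar set. On such a set \eqref{eq:free} holds for all $j\ge k$. By (P3), $\theta_u^n=e^{\lambda u}\mu$.

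\textbf{Step 4.} Normalizing the solutions for $\lambda=1/j$, we get $v_j\in\E$ with $\sup_Xv_j=0$ and $\theta^n_{v_j}=c_je^{v_j/j}\mu$. The $c_j$ are bounded by Lemma \ref{lem:upper}(ii). Along a subsequence $c_j\to c$, and Proposition \ref{prop:compact} gives $v\in\E$ with $\theta_v^n=c\mu$. Finally $c>0$, since $m(\mu)>0$.
\end{proof}

\section{The Space of Solutions}\label{sec:space}

In this section $\mu\ne0$ is non-collapsing. We replace $\mu$ by $c(\mu)\mu$, so that $c=1$, and we fix $u_0\in\Sol$. Put
\[
\Sub=\{v\in\E:\ \theta_v^n\ge\mu\}.
\]
This set is convex by \eqref{concave} and stable under maxima by (P1).

\subsection{Carriers and a minimum principle}

\begin{definition}
A Borel set $A$ is a \emph{carrier} (for $\mu$) if there is $\psi\in\E$ with $\theta_\psi^n\le\one_A\mu$. It is \emph{minimal} if every carrier $A'\subset A$ satisfies $\mu(A\setminus A')=0$.
\end{definition}

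The set $X$ is a carrier, and every carrier satisfies $\mu(A)\ge m(\mu)>0$. The following proposition is the key step.

\begin{proposition}\label{prop:min}
Let $\psi\in\E$ satisfy $\theta_\psi^n\le\one_A\mu$, and let $v\in\Sub$. Then there is $a\in\R$ such that $\psi\ge v+a$ on $X$ and $A\cap\{\psi=v+a\}$ is a carrier.
\end{proposition}

\begin{proof}
Put $h=\psi-v$. Write $P(v+jh)=\psi_j+s_j$, with $s_j\in\R$ and $\sup_X\psi_j=0$. Then $\psi_j\in\E$ and
\begin{equation}\label{eq:h}
h\ge\frac{s_j}{j}+\frac{\psi_j-v}{j}.
\end{equation}
Let $D_j$ be the set where equality holds. Since $\theta_\psi^n\le\mu\le\theta_v^n$, Lemma \ref{lem:env}(ii) gives
\[
\theta^n_{\psi_j}\le\one_{A\cap D_j}\,\mu .
\]
Pass to a subsequence such that $\psi_j\to\chi\in\E$ as in Proposition \ref{prop:compact}, and $s_j/j\to a\in[-\infty,+\infty]$. The right-hand side of \eqref{eq:h} tends to $a$ at $(\mu+\omega^n)$-almost every point. Hence $h\ge a$ Lebesgue-a.e., and $\one_{D_j}\to0$ $\mu$-a.e.\ on $\{h\ne a\}$. By dominated convergence,
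\[
\theta_\chi^n\le\one_{A\cap\{h=a\}}\,\mu .
\]
So $A\cap\{h=a\}$ is a carrier, and in particular has positive measure. As $h$ is finite $\mu$-a.e., $a$ is finite.
\end{proof}

\begin{lemma}\label{lem:minimal}
Every carrier contains a minimal carrier. If $A$ is a minimal carrier and $v\in\Sub$, then there is $A'\subset A$ with $\mu(A\setminus A')=0$ on which $v-u_0$ is constant and $\theta_v^n=\mu$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:compact}, the intersection of a decreasing sequence of carriers is a carrier. Starting from a carrier $B_1$, choose carriers $B_{k+1}\subset B_k$ with
\[
\mu(B_{k+1})\le\inf\{\mu(B):B\subset B_k\text{ is a carrier}\}+1/k .
\]
Then $\bigcap_kB_k$ is a minimal carrier.

Let $A$ be minimal, and let $\psi\in\E$ satisfy $\theta_\psi^n\le\one_A\mu$. By Proposition \ref{prop:min} and minimality, $v+a\le\psi$ with equality $\mu$-a.e.\ on $A$. Where equality holds, (P1) gives $\mu\le\theta_v^n\le\theta_\psi^n\le\mu$. In the same way $\psi-u_0$ is constant $\mu$-a.e.\ on $A$, and hence so is $v-u_0$.
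\end{proof}

\subsection{The structure theorem}

\begin{theorem}\label{thm:structure}
The assertions of Theorem \ref{main}{\rm(ii)} hold for $\mu$, and the sets $A_i$ can be chosen to be carriers. In particular $N\,m(\mu)\le\mu(X)\le\ove(\theta,\phi)$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} A family of disjoint carriers has at most $\mu(X)/m(\mu)$ members. Choose disjoint minimal carriers $A_1,\dots,A_M$ with $M$ as large as possible. By Lemma \ref{lem:minimal}, for $v\in\Sub$ we may define $\ell_i(v)$ as the $\mu$-a.e.\ value of $v-u_0$ on $A_i$. The map $\ell:\Sub\to\R^M$ is affine, and it commutes with maxima and with adding constants. So $\K=\ell(\Sub)$ is convex, contains $0$, and is stable under coordinatewise maxima and under translation by $\R(1,\dots,1)$. We claim that
\begin{equation}\label{eq:iso}
\sup_X\,(v-u)=\max_i\bigl(\ell_i(v)-\ell_i(u)\bigr),\qquad u\in\Sol,\ v\in\Sub .
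\end{equation}
By Proposition \ref{prop:min}, the supremum is finite and is attained on a carrier $Z$. If $\mu(Z\cap A_i)=0$ for all $i$, then $Z\setminus\bigcup_iA_i$ is a carrier. It contains a minimal one, against the choice of $M$. So $\mu(Z\cap A_i)>0$ for some $i$, and \eqref{eq:iso} follows. In particular $\ell$ is an isometry on $\Sol$ for the sup norms.

\textbf{Step 2.} We show that $\ell(\Sol)=\K$. Let $p\in\K$. The family $\{v\in\Sub:\ell(v)=p\}$ is stable under maxima, and it is bounded above by \eqref{eq:iso}. Upper semicontinuous regularization changes a supremum only on a pluripolar set. So by Choquet's lemma and (P3) the family has a largest element $u$.

By Theorem \ref{thm:exist} there are $w_j\in\E$ with
\[
\theta^n_{w_j}=e^{w_j-\max(u,-j)}\mu .
\]
Corollary \ref{cor:comp}(ii) gives $w_j\ge w_{j+1}\ge u$. The limit $w\ge u$ lies in $\E$, and $\theta_w^n=e^{w-u}\mu$ by (P3). Thus $w\in\Sub$. By Lemma \ref{lem:minimal}, $e^{w-u}=1$ $\mu$-a.e.\ on each $A_i$, so $\ell(w)=p$. The maximality of $u$ now gives $w=u$. Hence $\theta_u^n=\mu$.

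\textbf{Step 3.} We arrange that $\K$ has interior points. Let $V$ be the linear span of $\K$, and let $p$ lie in the relative interior of $\K$. For small $x\in V$ we have $p+x_+=\max(p,p+x)\in\K$, so $x_+\in V$. Thus $V$ is a vector sublattice of $\R^M$ containing the constants. Write $i\sim j$ if $x_i=x_j$ for all $x\in V$. By the lattice form of the Stone-Weierstrass theorem, $V$ consists of all vectors which are constant on the equivalence classes.

We replace the $A_i$ by their unions over these classes. This gives disjoint carriers $A_1,\dots,A_N$, with $N=\dim V$. Formula \eqref{eq:iso} is unchanged, and now $\K\subset\R^N$ has non-empty interior.

\textbf{Step 4.} Suppose that $u_j\in\Sol$ and $\ell(u_j)$ converges. Then $u_j-u_0$ converges uniformly, and the limit of the $u_j$ is a solution by (P3). So $\K$ is closed.

Take $s$ from Lemma \ref{lem:upper}(i) with $\nu=\mu$ and $\varepsilon=m(\mu)/2$. If $u,v\in\Sol_0$, each $A_i$ has a subset of positive measure on which $-s<u,v\le0$. Hence $|\ell_i(u)-\ell_i(v)|\le s$. Therefore $\K/\R(1,\dots,1)$ is a compact convex set with non-empty interior in a space of dimension $N-1$. Such a set is homeomorphic to a closed ball, and by \eqref{eq:iso} it is homeomorphic to $\Sol_0$.

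Finally, $N\,m(\mu)\le\sum_i\mu(A_i)\le\mu(X)$. By locality,
\[
\mu(X)=\lim_{j\to+\infty}\int_{\{u_0>\phi-j\}}\theta^n_{\max(u_0,\phi-j)}\le\ove(\theta,\phi).\qedhere
\]
\end{proof}

Together with Proposition \ref{prop:nc} and Theorem \ref{thm:exist}, this proves Theorem \ref{main}.

\section{Uniqueness Criteria and Examples}\label{sec:unique}

\subsection{Measures with a positive density}
For a $\theta$-psh function $u$, let $H_u$ be the absolutely continuous part of the current $\theta_u$. It is a semipositive form with $L^1$ coefficients.

\begin{lemma}\label{lem:ac}
The absolutely continuous part of $\theta_u^n$ is $H_u^n$.
\end{lemma}

\begin{proof}
Locality holds for $\theta_u$ as well as for $\theta_u^n$, so we may assume that $u$ is bounded on a ball. Let $u_r$ be its standard regularizations. For a suitable $C$, the forms $\theta_{u_r}+Cr\omega$ are semipositive and tend to $H_u$ a.e. Their $n$-th powers tend weakly to $\theta_u^n$. By Fatou's lemma, $\theta_u^n\ge H_u^n$.

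Conversely, suppose that $\theta_u^n\ge g\beta^n$, where $\beta=dd^c|z|^2$. By (P4), $H_u\wedge\gamma^{n-1}\ge g^{1/n}\beta^n$ a.e.\ for each constant positive form $\gamma$ with $\gamma^n=\beta^n$. Taking the infimum over a countable dense set of such $\gamma$ gives $H_u^n\ge g\beta^n$.
\end{proof}

In the next proof we compare the gradient of $v-u$ on a thin collar with the Laplacian mass of the collar. This idea is taken from \cite[Section 3]{KN19}, where one of the two functions is smooth.

\begin{proposition}\label{prop:strong}
Let $u\le v$ be $\theta$-psh with $\theta_u^n=\theta_v^n=\mu$. Let $U$ be a connected open set on which the density $g$ of the absolutely continuous part of $\mu$ is locally bounded away from zero. If $U\cap\{u=v\}$ has positive volume, then $u=v$ on $U$.
\end{proposition}

\begin{proof}
We may assume that $v\le0$. Put $h=v-u$, which lies in $W^{1,1}(X)$. For $0<\varepsilon<1$ let
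\[
w_\varepsilon=\varepsilon\log\bigl(e^{u/\varepsilon}+e^{v/\varepsilon}\bigr),\qquad\text{so that}\quad v\le w_\varepsilon\le v+\varepsilon .
\]

\textbf{Step 1.} We bound $\theta^n_{w_\varepsilon}-\theta_v^n$ from below. Outside a pluripolar set, $w_\varepsilon$ is the supremum over rational $t\in(0,1)$ of the functions
\[
tu+(1-t)v-\varepsilon\bigl(t\log t+(1-t)\log(1-t)\bigr).
\]
So $w_\varepsilon$ is $\theta$-psh, and $\theta^n_{w_\varepsilon}\ge\mu$ by \eqref{concave}, (P1) and (P3).

Put $p=(1+e^{h/\varepsilon})^{-1}$ and $G=pH_u+(1-p)H_v$. The chain rule for local regularizations of $u$ and $v$, followed by Fatou's lemma, gives
\[
H_{w_\varepsilon}\ge G+\varepsilon^{-1}p(1-p)\,dh\wedge d^ch\quad\text{a.e.}
\]
By Lemma \ref{lem:ac} and the concavity of $\det^{1/n}$, we have $G^n\ge g\,\omega^n$. Also $G\le\tau\omega$, where $\tau=\operatorname{tr}_\omega(H_u+H_v)\in L^1(X)$. Write $|\nabla h|^2=\operatorname{tr}_\omega(dh\wedge d^ch)$. For $r\ge0$ we get, a.e.\ on $U$,
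\[
(G+r\,dh\wedge d^ch)^n=\bigl(1+r\operatorname{tr}_G(dh\wedge d^ch)\bigr)G^n\ge\Bigl(1+r\frac{|\nabla h|^2}{\tau}\Bigr)g\,\omega^n .
\]
On $\{h<\varepsilon\}$ we have $p(1-p)\ge1/6$. The positive measure $\theta^n_{w_\varepsilon}-\mu$ dominates its absolutely continuous part. Hence, by Lemma \ref{lem:ac},
\begin{equation}\label{eq:low}
\theta_{w_\varepsilon}^n-\theta_v^n\ge\one_{\{h<\varepsilon\}}\frac{g\,|\nabla h|^2}{6\varepsilon\tau}\,\omega^n\quad\text{on }U .
\end{equation}

\textbf{Step 2.} Fix a smooth function $0\le\zeta\le1$ with compact support in a coordinate ball $B\Subset U$. Fix $s>0$ and put $\eta=\max(1+u/s,0)$. We claim that
\begin{equation}\label{eq:up}
\int\zeta\eta\,(\theta^n_{w_\varepsilon}-\theta_v^n)\le C\varepsilon,
\end{equation}
with $C$ independent of $\varepsilon$.

By locality we may replace $w_\varepsilon$ and $v$ by $a=\max(w_\varepsilon,-s)$ and $b=\max(v,-s)$. We have $|a-b|\le\varepsilon$. The functions $a,b,\eta$ are bounded and satisfy $dd^c(\cdot)\ge-M\beta$, uniformly in $\varepsilon$. Convolution preserves these bounds, so by the Bedford-Taylor convergence theorem we may assume that $a,b,\eta$ are smooth. The integral then equals
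\[
\int(a-b)\,dd^c(\eta\,\zeta T),\qquad T=\sum_{k=0}^{n-1}\theta_a^k\wedge\theta_b^{n-1-k}.
\]
Here $\zeta T$ is a finite sum of terms $\alpha\wedge S$, where $\alpha$ is a fixed smooth form with compact support and $S$ is a product of the closed positive forms $dd^ca+M\beta$ and $dd^cb+M\beta$. We have
\[
dd^c(\eta\alpha\wedge S)=\bigl(dd^c\eta\wedge\alpha+d\eta\wedge d^c\alpha-d^c\eta\wedge d\alpha+\eta\,dd^c\alpha\bigr)\wedge S .
\]
The two outer terms have uniformly bounded mass by the Chern-Levine-Nirenberg inequality. So do the two middle terms, by the Cauchy-Schwarz inequality and the bound $2\,d\eta\wedge d^c\eta\le dd^c(\eta^2)+2M\beta$. This proves \eqref{eq:up}.

\textbf{Step 3.} Let $z_\varepsilon=\min(h/\varepsilon,1)$, so that $\nabla z_\varepsilon=\varepsilon^{-1}\one_{\{0<h<\varepsilon\}}\nabla h$ a.e. By \eqref{eq:low}, \eqref{eq:up} and the lower bound for $g$ on $B$,
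\begin{align*}
\Bigl(\int\zeta\eta\,|\nabla z_\varepsilon|\,\omega^n\Bigr)^2
&\le\int_{\{h<\varepsilon\}}\zeta\eta\,\frac{|\nabla h|^2}{\varepsilon^2\tau}\,\omega^n\cdot\int_{\{0<h<\varepsilon\}}\tau\,\omega^n\\
&\le C'\int_{\{0<h<\varepsilon\}}\tau\,\omega^n .
\end{align*}
The right-hand side tends to $0$ with $\varepsilon$, while $z_\varepsilon\to z=\one_{\{h>0\}}$. Hence $\nabla(\eta z)=z\nabla\eta$ on $U$ in the sense of distributions. As $s\to+\infty$, $\eta\to1$ and $\nabla\eta\to0$ in $L^1$. So $\nabla z=0$ on $U$. Since $z$ vanishes on a subset of $U$ of positive volume, $h=0$ a.e.\ on $U$.
\end{proof}

Theorem \ref{thm:top} is the case $\mu'=0$ of the following statement.

\begin{theorem}\label{thm:components}
Let $\mu=\one_Uf\omega^n+\mu'$ be non-collapsing. Assume that $\mu'\ge0$, that $U$ is open with $k$ connected components, and that $f$ is locally bounded away from zero in $U$. Then, with $c=c(\mu)$,
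\[
N(\mu)\le k+\frac{c\,\mu'(X)}{m(c\mu)} .
\]
\end{theorem}

\begin{proof}
Assume that $c=1$. If $A_i\cap U$ has zero volume, then $\mu'(A_i)=\mu(A_i)\ge m(\mu)$. This happens for at most $\mu'(X)/m(\mu)$ indices.

For any other index $i$, the set $A_i$ meets some component $U_i$ of $U$ in positive volume. Since $\K$ has interior points, there are solutions $u,v$ with $\ell_i(v)=\ell_i(u)$ and $\ell_j(v)>\ell_j(u)$ for $j\ne i$. By \eqref{eq:iso}, $u\le v$. As $\omega^n\ll\mu$ on $U$, we have $u=v$ Lebesgue-a.e.\ on $A_i\cap U_i$. Proposition \ref{prop:strong} gives $u=v$ on $U_i$. Hence $\mu(A_j\cap U_i)=0$ for $j\ne i$, and the components $U_i$ are distinct.
\end{proof}

\subsection{Generic uniqueness}\label{sec:generic}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Under (A) every finite non-pluripolar measure is non-collapsing. Let $\mathcal G$ be the set of $\mu$ such that $c(\mu)\mu$ does not have two disjoint carriers. By Theorem \ref{thm:structure}, $N=1$ on $\mathcal G$.

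\emph{The set $\mathcal G$ is dense.} Let $c(\mu)=1$, let $u_0$ be a solution, and let $A$ be a minimal carrier with $\theta_\psi^n\le\one_A\mu$, $\psi\in\E$. For $0<\varepsilon<1$ put
\[
\mu_\varepsilon=(1-\varepsilon)\mu+\varepsilon\one_A\mu .
\]
Then $\theta_\psi^n\le\mu_\varepsilon\le\theta_{u_0}^n$, so $c(\mu_\varepsilon)=1$ by Corollary \ref{cor:comp}(i). Let $B$ be a minimal carrier for $\mu_\varepsilon$. Lemma \ref{lem:minimal}, applied to $\mu_\varepsilon$ and its subsolution $u_0$, gives $\mu=\mu_\varepsilon$ on $B$. Hence $\mu(B\setminus A)=0$. As $B$ is also a carrier for $\mu$, it equals $A$ up to a null set. Thus every carrier for $\mu_\varepsilon$ contains $A$ up to a null set, and $\mu_\varepsilon\in\mathcal G$.

\emph{The set $\mathcal G$ is open.} Let $\mu_j\notin\mathcal G$ converge to $\mu\neq0$. Along a subsequence, $\nu=\mu+\sum_j|\mu_j-\mu|$ is finite, and it dominates all $\mu_j$. The constants $c_j=c(\mu_j)$ are bounded by Lemma \ref{lem:upper}(ii), and we may assume that $c_j\to c$. Choose sup-normalized $u_j,\psi_j,\psi_j'\in\E$ with
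\[
\theta^n_{\psi_j}+\theta^n_{\psi_j'}\le c_j\mu_j=\theta_{u_j}^n .
\]
Proposition \ref{prop:compact} gives $u,\psi,\psi'\in\E$ with $\theta_\psi^n+\theta^n_{\psi'}\le c\mu=\theta_u^n$. In particular $c=c(\mu)$. By Proposition \ref{prop:min}, the sets $Z$ and $Z'$ where $\psi-u$ and $\psi'-u$ attain their infima are carriers for $c\mu$. By (P1), $c\mu\le\theta_\psi^n$ on $Z$ and $c\mu\le\theta^n_{\psi'}$ on $Z'$. Hence $\mu(Z\cap Z')=0$. So $Z$ and $Z'\setminus Z$ are disjoint carriers, and $\mu\notin\mathcal G$.
\end{proof}

\subsection{Sharpness of the bounds}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Write homogeneous coordinates on $X=\mathbb P^n$ as $z=(z',z'')\in\mathbb C^2\times\mathbb C^{n-1}$. Normalize $d^c$ so that $\omega=dd^c\log|z|^2$ has volume $1$. On $\{z'\ne0,\ z''\ne0\}$ put
\[
x=\log\frac{|z'|^2}{|z''|^2},\qquad\alpha'=dd^c\log|z'|^2,\qquad\alpha''=dd^c\log|z''|^2 .
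\]
The forms $\alpha',\alpha''$ are semipositive, of ranks $1$ and $n-2$. Let $k\ge0$ be a smooth function on $\R$, supported in the interiors of the intervals $J_i=[2i-1,2i]$, $1\le i\le N-1$, with $\int_{J_i}k=2$. Define the Hermitian metric
\[
\theta=\omega+\gamma,\qquad\gamma=k(x)\,dx\wedge d^cx .
\]
Since $\gamma\wedge\gamma=0$, every bounded $\theta$-psh function $u$ satisfies
\[
\theta_u^n=(\omega+dd^cu)^n+n\,\gamma\wedge\theta_u^{n-1}.
\]
The first term has integral $1$ by Stokes' theorem, and the second is positive. Hence $\und(\theta,0)\ge1$.

Let $y:\R\to[0,1]$ be Lipschitz, equal to $0$ near $-\infty$ and to $1$ near $+\infty$, with $y'+k\ge0$ a.e. Put $u=\int_0^xy-\log(1+e^x)$. Up to constants, $u$ equals $\log(|z''|^2/|z|^2)$ near $\{z'=0\}$ and $\log(|z'|^2/|z|^2)$ near $\{z''=0\}$. So $u\in C^{1,1}(X)$, and
\[
\theta_u=(y'+k)\,dx\wedge d^cx+y\,\alpha'+(1-y)\,\alpha''\ge0 .
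\]
Therefore
\[
\theta_u^n=(y'+k)\,W(y)\,dV,\qquad W(y)=n(n-1)\,y(1-y)^{n-2},
\]
where $dV=dx\wedge d^cx\wedge\alpha'\wedge(\alpha'')^{n-2}$. We have $\int_0^1W=1$, and $W(0)=W(1)=0$ because $n\ge3$. Scaling $z'$ preserves $dV$ and translates $x$, so $x_*dV$ is a multiple of Lebesgue measure. The same computation for $\omega^n$, with $k=0$ and $y=e^x/(1+e^x)$, shows that the multiple is $1$.

Fix a smooth function $\sigma$ with $\sigma=0$ on $(-\infty,0]$, $\sigma=1$ on $[1,+\infty)$ and $\sigma'>0$ on $(0,1)$. For $t\in[0,1]^{N-1}$ let $y_t=0$ on $(-\infty,0]$, $y_t=1$ on $[2N-1,+\infty)$, and
\[
y_t(x)=\begin{cases}
\sigma(x-2i),&x\in[2i,2i+1],\quad 0\le i\le N-1,\\[3pt]
\min\Bigl(1,\max\bigl(0,\ 1+t_i-\int_{2i-1}^xk\bigr)\Bigr),&x\in J_i,\quad 1\le i\le N-1 .
\end{cases}
\]
This function is Lipschitz. At almost every point of $J_i$, either $y_t'=-k$, or $y_t'=0$ and $y_t\in\{0,1\}$. So $y_t'+k\ge0$, and $(y_t'+k)W(y_t)=0$ a.e.\ on $J_i$.

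The corresponding functions $u_t$ thus all have the same Monge-Amp\`ere measure $\mu$. Its density is smooth, and it is positive exactly on the $N$ connected shells $\{2i<x<2i+1\}$. Each shell has mass $1$, so $c=1$ and $\mu(X)=N$.

The increment of $u_t$ across $J_i$ is, up to a fixed constant, $\int_{J_i}y_t$. This is strictly increasing in $t_i$. Hence $t\mapsto u_t-\sup_Xu_t$ is a continuous injection of $[0,1]^{N-1}$ into $\Sol_0$, and $N(\mu)\ge N$ by invariance of domain. On the other hand, \eqref{bound} gives $N(\mu)\,\und(\theta,0)\le N$. We conclude that $N(\mu)=N$ and $\und(\theta,0)=1$.
\end{proof}

\begin{thebibliography}{DDNL21b}

\bibitem[AG03]{AG03} M.~Akian and S.~Gaubert. Spectral theorem for convex monotone homogeneous maps, and ergodic control. \emph{Nonlinear Anal.}, 52:637--679, 2003.

\bibitem[ALS25]{ALS25} O.~Alehyane, C.~H. Lu, and M.~Salouf. Monge-Amp\`ere equations with prescribed singularities on compact Hermitian manifolds. arXiv:2511.02339.

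\bibitem[BEGZ10]{BEGZ10} S.~Boucksom, P.~Eyssidieux, V.~Guedj, and A.~Zeriahi. Monge-Amp\`ere equations in big cohomology classes. \emph{Acta Math.}, 205:199--262, 2010.

\bibitem[BGL25]{BGL25} S.~Boucksom, V.~Guedj, and C.~H. Lu. Volumes of Bott-Chern classes. \emph{Peking Math. J.}, 2025.

\bibitem[BT82]{BT82} E.~Bedford and B.~A. Taylor. A new capacity for plurisubharmonic functions. \emph{Acta Math.}, 149:1--40, 1982.

\bibitem[BT87]{BT87} E.~Bedford and B.~A. Taylor. Fine topology, \v Silov boundary, and $(dd^c)^n$. \emph{J. Funct. Anal.}, 72:225--251, 1987.

\bibitem[Ceg04]{Ceg04} U.~Cegrell. The general definition of the complex Monge-Amp\`ere operator. \emph{Ann. Inst. Fourier}, 54:159--179, 2004.

\bibitem[DDNL18]{DDNL18} T.~Darvas, E.~Di~Nezza, and C.~H. Lu. Monotonicity of nonpluripolar products and complex Monge-Amp\`ere equations with prescribed singularity. \emph{Anal. PDE}, 11:2049--2087, 2018.

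\bibitem[DDNL21a]{DDNL21a} T.~Darvas, E.~Di~Nezza, and C.~H. Lu. Log-concavity of volume and complex Monge-Amp\`ere equations with prescribed singularity. \emph{Math. Ann.}, 379:95--132, 2021.

\bibitem[DDNL21b]{DDNL21b} T.~Darvas, E.~Di~Nezza, and C.~H. Lu. The metric geometry of singularity types. \emph{J. Reine Angew. Math.}, 771:137--170, 2021.

\bibitem[Din09a]{Din09a} S.~Dinew. An inequality for mixed Monge-Amp\`ere measures. \emph{Math. Z.}, 262:1--15, 2009.

\bibitem[Din09b]{Din09b} S.~Dinew. Uniqueness in $\mathcal E(X,\omega)$. \emph{J. Funct. Anal.}, 256:2113--2122, 2009.

\bibitem[GL22]{GL22} V.~Guedj and C.~H. Lu. Quasi-plurisubharmonic envelopes 2: Bounds on Monge-Amp\`ere volumes. \emph{Algebr. Geom.}, 9:688--713, 2022.

\bibitem[GL23]{GL23} V.~Guedj and C.~H. Lu. Quasi-plurisubharmonic envelopes 3: Solving Monge-Amp\`ere equations on Hermitian manifolds. \emph{J. Reine Angew. Math.}, 800:259--298, 2023.

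\bibitem[GZ07]{GZ07} V.~Guedj and A.~Zeriahi. The weighted Monge-Amp\`ere energy of quasiplurisubharmonic functions. \emph{J. Funct. Anal.}, 250:442--482, 2007.

\bibitem[GZ17]{GZ17} V.~Guedj and A.~Zeriahi. \emph{Degenerate complex Monge-Amp\`ere equations}. EMS Tracts in Mathematics 26, 2017.

\bibitem[KN15]{KN15} S.~Ko\l odziej and N.~C. Nguyen. Weak solutions to the complex Monge-Amp\`ere equation on Hermitian manifolds. In \emph{Analysis, complex geometry, and mathematical physics}, pages 141--158. AMS, 2015.

\bibitem[KN19]{KN19} S.~Ko\l odziej and N.~C. Nguyen. Stability and regularity of solutions of the Monge-Amp\`ere equation on Hermitian manifolds. \emph{Adv. Math.}, 346:264--304, 2019.

\bibitem[KN21]{KN21} S.~Ko\l odziej and N.~C. Nguyen. Continuous solutions to Monge-Amp\`ere equations on Hermitian manifolds for measures dominated by capacity. \emph{Calc. Var. Partial Differ. Equ.}, 60:93, 2021.

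\bibitem[KN23a]{KN23a} S.~Ko\l odziej and N.~C. Nguyen. The Dirichlet problem for the Monge-Amp\`ere equation on Hermitian manifolds with boundary. \emph{Calc. Var. Partial Differ. Equ.}, 62, 2023. arXiv:2112.10042.

\bibitem[KN23b]{KN23b} S.~Ko\l odziej and N.~C. Nguyen. Weak solutions to Monge-Amp\`ere type equations on compact Hermitian manifold with boundary. \emph{J. Geom. Anal.}, 33, 2023. arXiv:2208.13129.

\bibitem[Li26]{Li26} X.~Li. Monge-Amp\`ere type equations on compact Hermitian manifolds with bounded mass property. arXiv:2601.13446.

\bibitem[LPT21]{LPT21} C.~H. Lu, T.-T. Phung, and T.-D. T\^o. Stability and H\"older regularity of solutions to complex Monge-Amp\`ere equations on compact Hermitian manifolds. \emph{Ann. Inst. Fourier}, 71:2019--2045, 2021.

\bibitem[TW10]{TW10} V.~Tosatti and B.~Weinkove. The complex Monge-Amp\`ere equation on compact Hermitian manifolds. \emph{J. Amer. Math. Soc.}, 23:1187--1195, 2010.

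\bibitem[WN19]{WN19} D.~Witt~Nystr\"om. Monotonicity of non-pluripolar Monge-Amp\`ere masses. \emph{Indiana Univ. Math. J.}, 68:579--591, 2019.

\bibitem[XZ26]{XZ26} M.~Xia and K.~Zhang. A counterexample to the bounded mass property. arXiv:2608.21053.

\bibitem[Yau78]{Yau78} S.-T. Yau. On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation. I. \emph{Comm. Pure Appl. Math.}, 31:339--411, 1978.

\end{thebibliography}

\end{document}
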